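\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{Is there a conductivity transition in rotator and Frenkel-Kontorova chains with conservative noise?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Grassberger argued from simulations that the transitions from finite to infinite heat conductivity reported for the Frenkel-Kontorova (FK) and rotator chains are only cross-overs. We prove that there is no such transition if neighboring particles exchange their momenta at an arbitrarily small rate: the Green-Kubo conductivity $\kappa$ of both chains is finite at every temperature $T>0$. The noise alone does not explain this, since we also prove that it leaves $\kappa$ infinite for symmetric Fermi-Pasta-Ulam chains. For rotators we quantify the cross-over. As $T\to0$, the momentum diffusivity saturates at the time $e^{(2+o(1))/T}$, and $e^{(1/2-o(1))/T}\le\kappa\le e^{(1+o(1))/T}$. Finiteness of $\kappa$ without any noise remains unproved.
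\end{abstract}
\maketitle

Heat transport along a classical chain is usually studied with Hamiltonians of the form \cite{lepri}
\begin{equation}
H=\sum_{x=1}^N\Big(\frac{p_x^2}{2}+U(r_x)+V(q_x)\Big),\qquad r_x=q_{x+1}-q_x .
\end{equation}
If $V=0$ and $U$ is confining, as in the Fermi-Pasta-Ulam (FPU) chain, momentum and stretch are both conserved, and the conductivity is expected to be infinite. Two standard models are believed to behave differently. One is the rotator chain,
\begin{equation}
U(r)=1-\cos r,\qquad V=0,
\end{equation}
in which phase slips destroy the conservation of stretch \cite{giardina,das,spohn}. The other is the FK chain,
\begin{equation}
U(r)=\tfrac12(r-a)^2,\qquad V(q)=-\varepsilon\cos q,\qquad \varepsilon>0,
\end{equation}
in which momentum is not conserved. The commensurate case is $a=0$; we allow any $a$.

Gendelman and Savin reported that in both models the conductivity becomes infinite beyond certain critical temperatures \cite{gs,sg}. Yang and Grassberger \cite{yg} found that it saturates in sufficiently long chains, and concluded that the apparent transitions are cross-overs. Later work on rotators supports this view \cite{das,spohn,li} and places the cross-over at the Kramers time $e^{2/T}$ \cite{das}. The temperature dependence has been fitted both to an Arrhenius law \cite{giardina} and to a power \cite{li}. All these results are numerical or heuristic.

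The available proofs of finite conductivity in such chains use noise in the bulk. Random sign flips of the momenta \cite{bo}, or of the $r_x$ for rotators \cite{olla}, give a finite $\kappa$. But they do so even for the harmonic chain, because they remove a conservation law by hand. A real test needs a noise that respects energy, momentum and stretch \cite{ffl,bbo}. For such a noise, Basile, Bernardin and Olla \cite{bbo} showed that the unpinned harmonic chain has $\kappa=\infty$. For unpinned convex potentials they obtained an upper bound that diverges as $\sqrt N$. Their finite bound for pinned chains needs summable position correlations, which the FK chain does not have. Lower bounds for nonlinear chains were posed as an open problem in \cite{bernardin}; one is known for a related model with exponential interactions \cite{bg}. To our knowledge, finiteness has not been proved for either (2) or (3) with a noise of this kind.

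Here we prove it for both. The generator of the dynamics is $A+\gamma S$, where $A$ is the Liouville operator, $0<\gamma\le1$, and
\[
S=\sum_x\nabla_x,\qquad \nabla_xF=F(p_x\leftrightarrow p_{x+1})-F .
\]
We work on a ring of $N$ sites, in the Gibbs state $\av{\cdot}$ at temperature $T=1/\beta$. The conserved total stretch is averaged with its Gibbs weight. For $V=0$ the $p_x$ and $r_x$ are thus independent. For the FK chain the $q_x$ are taken modulo $2\pi$, the $r_x$ are real, and $\sum r_x$ ranges over $2\pi\mathbb Z$.

The energy and momentum currents are $j^e=-\bar p\,U'(r_0)$ and $j^p=-U'(r_0)$, with $\bar p=(p_0+p_1)/2$. Let $J^e,J^p$ be their sums over the ring. The conductivity and the momentum diffusivity at the time scale $1/\lambda$, with $0<\lambda\le1$, are
\begin{equation}
\kappa=\frac\gamma2+\frac1{NT^2}\int_0^\infty e^{-\lambda t}\av{J^e(t)J^e(0)}dt,\qquad
D=\gamma+\frac1{NT}\int_0^\infty e^{-\lambda t}\av{J^p(t)J^p(0)}dt .
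\end{equation}
The constant terms are the direct contributions of the exchanges. The Green-Kubo limit is $N\to\infty$ followed by $\lambda\to0$. All our bounds hold for $N$ sufficiently large, depending on the other parameters.

\medskip\noindent{\bf Theorem 1.} {\it For the FK chain and every $T>0$, $\kappa\le C(T,\varepsilon,a)/\gamma$, uniformly in $\lambda$.}

\medskip\noindent{\bf Theorem 2.} {\it For the rotator chain put $\tau=\min(1/\lambda,\,e^{2/T})$. There is a function $K(T)$, finite for every $T>0$ and with $T\log K\to0$ as $T\to0$, such that}
\begin{equation}
\frac{\gamma\,\tau^{1/4}}{K}\le\kappa\le\frac{K\tau^{1/2}}{\gamma},\qquad
\frac{\gamma\,\tau}{K}\le D\le\frac{K\tau}{\gamma}.
\end{equation}

\noindent{\bf Theorem 3.} {\it If $V=0$ and $U$ is a nonconstant even polynomial with positive leading coefficient, then $\kappa\ge c(T)\gamma\lambda^{-1/4}$, with $c(T)>0$ for every $T>0$.}
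\medskip

Thus rotators obey the same power-law lower bound as FPU chains, up to the factor $K$, until the time $e^{2/T}$. Nevertheless their conductivity stays bounded as $\lambda\to0$. The Arrhenius exponents in (5) are unchanged if $\gamma$ tends to zero with $T$ and $T\log\gamma\to0$. The noise may therefore be weaker than any power of $T$.

Our method is to estimate the solution of the resolvent equation against local functions. For the upper bounds we split the current into momentum differences and time derivatives, in the spirit of Varadhan's non-gradient method \cite{varadhan}. For the lower bounds we use long-wavelength quadratic test functions, an idea from \cite{lqsy} that was also used in \cite{bg}.

Let $j$ be either current, $J$ its sum, and $u=(\lambda-A-\gamma S)^{-1}J$. The function $u$ has mean zero and is invariant under the shifts $\theta_x$. Write $\|\cdot\|$ for the $L^2$ norm and define
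\[
\cL(F)=\av{uF},\qquad M^2=\cL(j),\qquad \Lambda=1+M/\sqrt\gamma,\qquad
\|F\|_\Sigma^2=\frac1N{\rm Var}\sum_x\theta_xF .
\]
Then $\cL(\theta_xF)=\cL(F)$ and $M\le\Lambda$. The coefficient in (4) that belongs to $j$ is comparable to $\gamma\Lambda^2$, within a constant times a power of $T$. Since $A$ is antisymmetric,
\[
M^2=\frac\lambda N\|u\|^2+\frac\gamma2\|\nabla_0u\|^2 .
\]
This identity and the resolvent equation give three rules. If the permutation $\sigma$ of the momenta is a product of $k$ neighbor exchanges, then
\begin{equation}\label{ex}
|\cL(F-F\circ\sigma)|\le\sqrt2\,k\Lambda\|F\| .
\end{equation}
In particular $|\cL(F)|\le2|y-z|\Lambda\|F\|$ if $F$ is odd under $p_y\leftrightarrow p_z$. By Cauchy-Schwarz,
\begin{equation}\label{l2}
|\cL(F)|\le\lambda^{-1/2}M\|F\|_\Sigma .
\end{equation}
Finally, for smooth $g$ with polynomially bounded derivatives,
\begin{equation}\label{res}
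\cL(Ag)=\av{gJ}-\lambda\cL(g)+\gamma\cL(Sg).
\end{equation}
For upper bounds we also use $\cL(j)=\gamma(\Lambda-1)^2$, which gives
\begin{equation}\label{close}
\cL(j)\le B\Lambda,\quad B\ge1\qquad\Longrightarrow\qquad\gamma\Lambda^2\le9B^2/\gamma .
\end{equation}

\bigskip
{\bf Frenkel-Kontorova model}: We prove Theorem 1, with constants $C,c>0$ that may depend on $T,\varepsilon,a$. The idea is that a common displacement of all particles can be read off from their positions relative to the substrate. A local momentum is then the time derivative of this reading, up to momentum differences.

The angles $q_x$ modulo $2\pi$ form a nearest-neighbor spin ring with a continuous, strictly positive transfer kernel. Given the angles, the $r_x$ are independent and have uniformly bounded moments. By Perron-Frobenius theory, correlations decay exponentially, uniformly in $N$. Moreover, the law of $n\le N/2$ consecutive angles has a bounded density with respect to a stationary Markov chain that satisfies Doeblin's condition. Hence, for each $\eta>0$,
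\begin{equation}\label{ld}
{\rm Prob}(|W_n-\mu|>\eta)\le Ce^{-cn},\qquad
W_n=\frac1n\sum_{x=1}^ne^{iq_x},\qquad \mu=\lim_{N\to\infty}\av{e^{iq_0}},
\end{equation}
where $C,c$ also depend on $\eta$.

We need $\mu\ne0$. Let $\Omega=\sum_x\partial_{q_x}$. Integration by parts gives $\av{(\Omega H)^2}=T\av{\Omega^2H}$, that is,
\[
TN\av{\cos q_0}=\varepsilon\Big\langle\Big(\sum_x\sin q_x\Big)^2\Big\rangle .
\]
Condition on all angles except those at $\lfloor N/2\rfloor$ nonadjacent sites. The remaining angles are independent with densities bounded below, so the right side is at least $cN$. Thus ${\rm Re}\,\mu>0$.

On functions of the $W_n$, the operator $\Omega$ generates simultaneous rotations of the complex plane. Let $\psi$ be smooth, equal to one near $\mu$, and supported in $|w-\mu|<|\mu|/2$. Then $b(w)=1-\psi(w)+\psi(-w)$ vanishes near $\mu$ and has mean one on every circle about the origin. The smooth functions
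\[
\Gamma_0(w)=\frac1{2\pi}\int_0^{2\pi}t\,[1-b(e^{it}w)]\,dt,\qquad
\tilde\Gamma(w,w')=\frac1{2\pi}\int_0^{2\pi}t\,[b(e^{it}w)-b(e^{it}w')]\,dt
\]
satisfy $\Omega\Gamma_0=1-b(w)$ and $\Omega\tilde\Gamma=b(w)-b(w')$. Put
\[
\Gamma(w,w')=\tilde\Gamma(w,w')-\chi(|w|)\,\tilde\Gamma(\zeta w,\zeta w'),\qquad\zeta=\frac{\mu\bar w}{|\mu w|},
\]
where $\chi$ is smooth, zero near $0$ and one near $|\mu|$. The subtracted term is rotation invariant, so $\Omega\Gamma=\Omega\tilde\Gamma$. Near $(\mu,\mu)$ the rotation $\zeta$ is small and $\Omega\tilde\Gamma=0$. Therefore $\Gamma$ vanishes in a neighborhood of $(\mu,\mu)$.

Let $G_0=\Gamma_0(W_1)$ and $G_k=\Gamma(W_k,W_{k+1})$ for $k\ge1$. These functions and their first derivatives are bounded. By (\ref{ld}), they vanish outside an event of probability $Ce^{-ck}$. Insert the identity $1=b(W_n)+\sum_{k<n}\Omega G_k$ into the current. With $U'=r_0-a$ this gives
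\begin{equation}
-j^e=\bar p\,U'b(W_n)+\sum_{k=0}^{n-1}\Big[A(G_kU')-(p_1-p_0)G_k+\sum_{y=1}^{k+1}(\bar p-p_y)\,U'\partial_{q_y}G_k\Big].
\end{equation}
By (\ref{ex}), the last two terms in the bracket contribute at most $C(k+1)^2e^{-ck}\Lambda$ to $\cL(j^e)$. For $g=G_kU'$ we have $Sg=0$ and $\av{gJ^e}=0$. Equations (\ref{l2}), (\ref{res}) and the decay of correlations then give
\[
|\cL(Ag)|\le\Lambda\|g\|_\Sigma\le C(k+1)e^{-ck}\Lambda .
\]
The term $\bar p\,U'b(W_n)$ is correlated only with its neighboring shifts. It contributes at most $C\lambda^{-1/2}e^{-cn}\Lambda$, and we choose $n$ with $e^{-cn}\le\lambda^{1/2}$. Summing over $k$ gives $\cL(j^e)\le C\Lambda$, and (\ref{close}) proves Theorem 1. \qed

{\bf Rotator model}: From now on $C,c>0$ are absolute constants. The letter $K$ denotes any function of $T$ with the properties stated in Theorem 2. We write $\|F\|_1$ for the sum of the $L^2$ norms of $F$ and its first derivatives in the $r_x$.

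Suppose that $F$ has mean zero in its rightmost variable $r_x$. Then its shifts are orthogonal, so $\|F\|_\Sigma=\|F\|$. Suppose in addition that $F$ depends only on $r$, and that $H_z(p)$ is odd under $p_z\leftrightarrow p_{z+1}$. Shifting the $z$th term by $-z$ and using (\ref{ex}) gives
\begin{equation}\label{orth}
\Big|\cL\Big(F\sum_zH_z\Big)\Big|\le\Lambda\|F\|\Big(\sum_z\|H_z\|^2\Big)^{1/2}.
\end{equation}

The proof has three ingredients. Lemma 1 measures the cost of a phase slip. Lemma 2 controls fluctuations of the kinetic temperature. Lemma 3 combines them to show that odd functions of a bond angle relax.

Consider $n$ bonds $r_0,\dots,r_{n-1}$, with energy $E=\sum(1-\cos r_x)$, and the vector fields
\[
X_y=\partial_{q_y}-\partial_{q_{y+1}}=\partial_{r_{y-1}}-2\partial_{r_y}+\partial_{r_{y+1}},\qquad1\le y\le n-2 .
\]
They conserve $\xi=(\sum r_x,\sum xr_x)$ modulo $2\pi$. Each level set of $\xi$, called a fiber, is an $(n-2)$-torus with coordinates $Q_y$ such that $X_y=\partial_{Q_y}$. Let $\Pi$ be the conditional expectation given $\xi$. Let $\cC_n$ be the least constant such that ${\rm Var}\,F\le\cC_n\sum_y\av{(X_yF)^2}$ for the conditional Gibbs measure on every fiber.

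\medskip\noindent{\bf Lemma 1.} {\it For $n\ge K$ we have $\cC_n\le Kn^Ce^{2\beta}$.}\medskip

The factor $e^{2\beta}$ is known for the overdamped XY ring \cite{cs,cos}, where only the first component of $\xi$ is fixed. We need the second constraint as well.

\medskip\noindent{\it Proof.} Let $e_x$ be the unit vectors of $\mathbb R^n$, and let $\alpha_x$ be the orthogonal projection of $e_x$ on the affine sequences $y\mapsto k+ly$. Then $|\alpha_x|^2=\alpha_x(x)\le4/n$, and $e_x-\alpha_x$ is tangent to the fibers. Every fiber contains a point $r_0e_0+r_1e_1$ with $|r_0|,|r_1|\le\pi$. It therefore also contains $r_0\alpha_0+r_1\alpha_1$, where $E\le C/n$.

{\it (i) The density of $\xi$.} Let $d_n$ be this density with respect to normalized Lebesgue measure. The Fourier coefficients $\rho_k=\av{\cos kr_0}=I_k(\beta)/I_0(\beta)$ satisfy
\[
0<\rho_k\le\rho_1\le1-\frac c{1+\beta}\quad(k\ne0),\qquad\sum_k(1+|k|)\rho_k\le C(1+\beta)^3 .
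\]
The last bound follows from three integrations by parts. Let $n\ge16$, and let $F$ be independent of a set $I$ of at least $n/4$ bonds. The $(k,l)$ Fourier coefficient of $d_n\Pi F$ is at most $\|F\|\prod_{x\in I}\rho_{k+lx}$ in modulus. Use two of these factors to sum over $(k,l)\ne0$. Among the others, at most one has $k+lx=0$. We obtain
\begin{equation}\label{four}
\|d_n\Pi F-\av F\|_{C^1}\le\eta_n\|F\|,\qquad\eta_n=C(1+\beta)^6\,n\,e^{-cn/(1+\beta)} .
\end{equation}
So $\omega_n=\max d_n/\min d_n$ is at most 2 for $n\ge C(1+\beta)^2$. Also, $\omega_n$ is nonincreasing, since $d_{n+1}$ is an average of translates of $d_n$. For all $n\ge3$,
\begin{equation}\label{om}
\log\omega_n\le C\beta/n+Cn\log(2+\beta).
\end{equation}
Indeed, $d_n$ is proportional to $\int e^{-\beta E}dQ\le(2\pi)^{n-2}$. For a lower bound, restrict this integral to a cube of side $1/(1+\beta)$ around a point with $E\le C/n$, and use $|X_yE|\le4$.

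{\it (ii) Fixed large $n$.} We use the theorem of Holley, Kusuoka and Stroock \cite{hks}. For smooth $E$ on a compact connected Riemannian manifold, the Poincar\'e constant of $e^{-\beta E}$ is $e^{\beta h_*+o(\beta)}$ as $\beta\to\infty$. Here
\[
h_*=\max_{r,r'}\,[E(r,r')-E(r)-E(r')]+\min E,
\]
and $E(r,r')$ is the infimum, over paths from $r$ to $r'$, of the maximum of $E$ on the path. We show that $h_*\le2+C/n$ on each fiber. It suffices to join every point $r$ to one fixed global minimizer by a path on which $E\le E(r)+2+C/n$.

Call the path $r+s(e_x-\alpha_x)$, with $s$ running from $0$ to $\pm2\pi$, a slip at $x$. It stays in the fiber and ends at $r\mp2\pi\alpha_x$. Along it, $E\le2+E(r-s\alpha_x)$. At a local minimum on the fiber the gradient $(\sin r_y)_y$ is affine, so
\[
E(r-s\alpha_x)\le E(r)-s\sin r_x+2s^2/n .
\]
If $|\sin r_x|\ge8\pi/n$, the slip with the sign of $\sin r_x$ therefore rises by at most $2+8\pi^2/n$. It ends at least $8\pi^2/n$ below its starting energy.

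From any $r$ we can reach a local minimum of no higher energy while rising by at most $1/n$: minimize $E$ on the component of $\{E<E(r)+1/n\}$ that contains $r$. Alternating such descents with slips, we arrive at a local minimum with $|\sin r_x|<8\pi/n$ for all $x$. No $r_x$ is then near $\pi$, since otherwise the second derivative along $e_x-\alpha_x$ would be at most $-1+C/n<0$. Thus $|r_x|\le C/n$ for all $x$. The same holds at a global minimizer.

For two such points of a fiber, the real sums $(\sum r_x,\sum xr_x)$ differ by $2\pi(k,l)$, with integers $|k|\le C$ and $|l|\le Cn$. The vector $(k,l)$ is a sum of a bounded number of vectors $\pm(1,x)$ with $0\le x<n$. A bounded number of slips therefore makes the real sums equal, and a straight segment in the fiber completes the path. On this part, $E\le2+C/n$.

A change of $E$ by at most $\delta$ changes a Poincar\'e constant by at most a factor $e^{2\beta\delta}$. Covering the range of $\xi$ by finitely many small sets makes the estimate uniform in the fiber:
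\begin{equation}\label{base}
\limsup_{\beta\to\infty}\beta^{-1}\log\cC_n\le2+C/n .
\end{equation}

{\it (iii) All large $n$.} We use the standard two-block recursion \cite{martinelli}. Let $n'=\lceil2n/3\rceil$. The first $n'$ bonds and the last $n'$ bonds overlap in $k=2n'-n\ge n/3$ bonds. On a fiber let $\mathcal A=(Q_y)_{y\ge n'-1}$ and $\mathcal B=(Q_y)_{y\le n-n'}$. Their joint density is a function of $\mathcal A$, times a function of $\mathcal B$, times $d_k$ evaluated at the $\xi$ of the overlap.

If the measure is divided by this last factor and normalized, $\mathcal A$ and $\mathcal B$ become independent. For the new measure, therefore,
\[
{\rm Var}\,F\le\av{{\rm Var}(F|\mathcal A)}+\av{{\rm Var}(F|\mathcal B)} .
\]
Each of these variances is an infimum of squared $L^2$ distances, so returning to the original measure costs a factor $\omega_k$. Conditioning on $\mathcal A$ or on $\mathcal B$ leaves a fiber of $n'$ bonds. Hence $\cC_n\le2\omega_k\cC_{n'}$.

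Fix a large $n_0$ and iterate until the size lies in $[n_0,2n_0)$. Use (\ref{om}) for $k\le\sqrt{1+\beta}$. Use monotonicity of $\omega_k$ on the $O(\log(2+\beta))$ further scales below $C(1+\beta)^2$, and $\omega_k\le2$ above them. This gives, for $n\ge n_0$,
\[
\cC_n\le n^C\exp\Big[\frac{C\beta}{n_0}+C\sqrt{1+\beta}\,\log^2(2+\beta)\Big]\max_{n_0\le k<2n_0}\cC_k .
\]
The supremum of $\cC_nn^{-C}e^{-2\beta}$ over $n\ge C+\beta$ is thus finite at each $T$. By (\ref{base}), its exponential growth rate in $\beta$ is at most $C/n_0$ for every $n_0$. \qed

Expand functions of the momenta in products of Hermite polynomials. Call such a product marked if it involves at least five of the sites $-10,\dots,-1$.

\medskip\noindent{\bf Lemma 2.} {\it Let $F$ be a local function of degree at most 12 in the momenta, whose expansion contains only marked products. Then $|\cL(F)|\le C\Lambda\|F\|$.}

\medskip\noindent{\it Proof.} Write $F=\sum_\nu F_\nu$ for the expansion, whose coefficients are functions of $r$. Let $\cP_R$ average over all permutations $\sigma$ of $p_{-R},\dots,p_{-1}$, where $R=10\cdot2^i$. Then $\|\cP_RF\|^2$ is the average of $\av{F\,(F\circ\sigma)}$. Only pairs with both $\nu$ and $\sigma\nu$ marked contribute, each by at most $\frac12(\|F_\nu\|^2+\|F_{\sigma\nu}\|^2)$.

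A product involves at most 12 sites, so its image under a random $\sigma$ is marked with probability at most $CR^{-5}$. Thus $\|\cP_RF\|\le CR^{-5/2}\|F\|$. A permutation of $2R$ sites needs at most $2R^2$ neighbor exchanges, so (\ref{ex}) gives
\[
|\cL(\cP_RF-\cP_{2R}F)|\le C\Lambda R^{-1/2}\|F\| .
\]
These bounds are summable, and $|\cL(F-\cP_{10}F)|\le C\Lambda\|F\|$. Since $\|\cP_RF\|_\Sigma=O(R^{-2})$, we can stop at a finite $R$ and bound the remainder by (\ref{l2}). \qed

\noindent{\bf Lemma 3.} {\it Let $h(r_0)$ be smooth and odd. Let $Y$ be a smooth local function of the $r_x,p_x$ with $x\le-12$, polynomial of degree at most two in the momenta. Then}
\begin{equation}\label{slip}
|\cL(hY)|\le K\tau^{1/2}\Lambda\,\|h\|_1|Y|_*,\qquad|Y|_*=\|Y\|+\|AY\|+\sum_z\|\nabla_zY\| .
\end{equation}

\noindent{\it Proof.} The shifts of $hY$ are orthogonal, so (\ref{l2}) gives the bound with $\lambda^{-1/2}$ in place of $\tau^{1/2}$. It remains to prove it with $e^\beta$. Define
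\[
t_{y,z}=\tfrac12(p_y-p_z)^2-T,\qquad Y_k=Y\prod_{i=1}^kt_{-2i,-2i+1}\quad(0\le k\le5).
\]
By independence, $\|Y_k\|+\|AY_k\|\le K|Y|_*$. Neither $Y_k$ nor $AY_k$ depends on the variables with $x\ge0$.

{\it (i) Divergences are negligible.} For smooth functions $f_y(r_0,\dots,r_{n-1})$, $1\le y\le n-2$, put
\[
\delta_Tf=\sum_y(TX_yf_y-f_yX_yE),\qquad g=\sum_y(p_y-p_{y+1})f_y .
\]
A direct computation gives
\[
Ag=\delta_Tf+\sum_yt_{y,y+1}X_yf_y+\sum_yO_y ,
\]
where $O_y$ is odd under $p_y\leftrightarrow p_{y+1}$ and $\|O_y\|\le Kn^C\|f\|_1$.

Let $k\le4$, and call a term negligible if $\cL$ of it is at most $Kn^C\Lambda\|f\|_1|Y|_*$ in modulus. By (\ref{ex}), the terms $O_yY_k$, $gY_k$ and $gAY_k$ are negligible. So is $S(gY_k)=\sum_z\nabla_z(gY_k)$: the bonds $z\le-13$ are covered by $|Y|_*$, and only $O(n)$ others contribute. Since $\|\nabla_yJ\|\le K$, the number $\av{gY_kJ}$ obeys the same bound. By (\ref{res}), $A(gY_k)$ is therefore negligible.

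Two transpositions move $t_{y,y+1}$ to the sites $-2k-2,-2k-1$, again with negligible error. We conclude that
\begin{equation}\label{step}
(\delta_Tf)\,Y_k+\Big(\sum_yX_yf_y\Big)Y_{k+1}\quad\text{is negligible.}
\end{equation}
For $k=4$ the second term is itself negligible, by Lemma 2.

Now introduce a formal variable $t$ with $t^5=0$. For $F=\sum_{k\le4}t^kF_k(r)$ put $\Phi(F)=\sum_k\cL(F_kY_k)$, and let norms of $F$ be summed over the coefficients. Then (\ref{step}) says that, for any vector field $f$ polynomial in $t$,
\begin{equation}\label{div}
|\Phi(\delta_{T+t}f)|\le Kn^C\Lambda\|f\|_1|Y|_* .
\end{equation}

{\it (ii) Solving $\delta_Tf=F$.} Let $F(r)$ be smooth with $\Pi F=0$. On each fiber, solve the elliptic equation $\delta_Tf=F$ with $f_y=X_y\varphi$ and $\Pi\varphi=0$. The solution is smooth in all variables. Multiplying by $\varphi$ gives $\|f\|\le\beta\cC_n^{1/2}\|F\|$.

For $\partial=\partial_{r_x}$, differentiate the equation in the form $T\sum_yX_y(e^{-\beta E}f_y)=e^{-\beta E}F$. This yields
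\[
\delta_T(\partial f-\beta f\,\partial E)=\partial F-\beta F\,\partial E .
\]
Multiply by $\partial\varphi-\Pi\partial\varphi$ and use $|\partial E|\le1$. The result is
\[
T\|\partial f\|\le\|f\|+\cC_n^{1/2}\big(\|\partial F\|+\beta\|F\|\big).
\]
By Lemma 1, $\|f\|_1\le Kn^Ce^\beta\|F\|_1$ for $n\ge K$.

{\it (iii) Iteration.} Let $Z=\exp[(\beta-(T+t)^{-1})E]$, expanded in $t$. The coefficients of $Z^{\pm1}$ are polynomials of degree at most four in $E$. From $\delta_Tf=Te^{E/T}\sum_yX_y(e^{-E/T}f_y)$ we get
\begin{equation}\label{conj}
\delta_{T+t}\big[(1+\beta t)^{-1}Z^{-1}f\big]=Z^{-1}\delta_Tf .
\end{equation}
Put $h_0=h$ and $n_i=2^in_0$, where $n_0\ge16$ is fixed below. Define
\[
h_{i+1}=Z^{-1}\Pi(Zh_i),
\]
with $Z$ and $\Pi$ taken on $n_i$ bonds. Each $h_i$ is odd under $r\to-r$ and depends only on the first $n_i/2$ bonds. Solve $\delta_Tf=Zh_i-\Pi(Zh_i)$ coefficient by coefficient. By (\ref{conj}), $h_i-h_{i+1}$ is a divergence of the form treated in (\ref{div}). Therefore
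\[
|\Phi(h_i-h_{i+1})|\le Kn_i^Ce^\beta\Lambda\|h_i\|_1|Y|_* .
\]

Each coefficient of $Zh_i$ is a sum of $O(n_i^4)$ terms. Each term is a multiple of a coefficient of $h_i$ times at most four factors $\cos r_x$. It has mean zero because it is odd, and it is independent of at least $n_i/4$ bonds. So (\ref{four}) gives
\[
\|h_{i+1}\|_1\le Kn_i^C\eta_{n_i}\|h_i\| .
\]
We can choose $n_0\le K$ so that the factor $Kn_i^C\eta_{n_i}$ is below any prescribed absolute constant, for all $i$. The bounds on $\Phi(h_i-h_{i+1})$ then sum to at most $Ke^\beta\Lambda\|h\|_1|Y|_*$. Moreover $n_i^{1/2}\|h_i\|\to0$, so we can stop at a finite $i$ and bound $\Phi(h_i)$ by (\ref{l2}). Since $\Phi(h_0)=\cL(hY)$, the lemma follows. \qed

{\it Upper bounds in Theorem 2.} For $j=j^p$, take $Y=1$ in (\ref{slip}). Together with (\ref{close}) this gives $D\le K\tau/\gamma$.

For $j=j^e$, let $Y$ be the mean of $p_x$ over the $\ell$ sites to the left of $-11$. Then $|Y|_*\le K\ell^{-1/2}$. The difference $\bar p-Y$ is a sum of at most $\ell+12$ terms $p_{z+1}-p_z$, with coefficients bounded by one. Apply (\ref{orth}) to $(\bar p-Y)\sin r_0$ and (\ref{slip}) to $Y\sin r_0$:
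\[
\cL(j^e)\le K\Lambda\big[\ell^{1/2}+(\tau/\ell)^{1/2}\big].
\]
The choice $\ell=\lceil\tau^{1/2}\rceil$ and (\ref{close}) give $\kappa\le K\tau^{1/2}/\gamma$.

\medskip
{\it Lower bound on $D$.} Both lower bounds are trivial for $T>1$, so let $T\le1$. Choose a smooth, odd, $2\pi$-periodic function $s$ with $s(r)=r$ for $|r|\le\pi-T$. We take $s\ge0$ on $[0,\pi]$ and $|s|+|s'|+|s''|\le K$. This is the almost conserved stretch. It satisfies
\[
\av{s\sin r}\ge1/K,\qquad\|1-s'\|\le Ke^{-\beta}.
\]
Apply (\ref{res}) with $j=j^p$ and $g=s(r_0)$, so that $Ag=s'(r_0)(p_1-p_0)$. Shift invariance gives $\cL(p_1-p_0)=0$. Hence, by (\ref{ex}) and (\ref{l2}),
\begin{equation}\label{low}
\av{s\sin r}\le\big|\cL\big((1-s')(p_1-p_0)\big)\big|+\lambda|\cL(s)|\le K\Lambda\,(e^{-\beta}+\lambda^{1/2}).
\end{equation}
So $\Lambda\ge\tau^{1/2}/K$, and $D\ge\gamma\tau/K$.

The first inequality in (\ref{low}) holds also for $\gamma=0$. Estimating both of its terms by (\ref{l2}) shows that the deterministic chain has $D\ge1/(K\lambda)$ for $T\le1$ and $\lambda\ge e^{-1/T}$.

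\medskip
{\it Lower bound on $\kappa$.} Now $j=j^e$. Let $\phi^\ell_x=\phi^\ell_{1-x}$ equal one for $1\le x\le\ell$, decrease linearly to zero at $x=2\ell$, and vanish beyond. Put
\[
P=\sum_x\phi^\ell_xp_x,\qquad g=s(r_0)P,\qquad\Psi_\pm=\frac1\ell\sum_{x=\ell}^{2\ell-1}s(r_{\pm x}).
\]
Then $\av{gJ}=-T\av{s\sin r}$. By (\ref{l2}) and (\ref{orth}),
\[
\lambda|\cL(g)|\le K\Lambda(\lambda\ell)^{1/2},\qquad|\cL(Sg)|\le K\Lambda\ell^{-1/2}.
\]
Computing $Ag$ and shifting its terms gives
\[
\cL(Ag)=\cL\big(s'(r_0)(p_1-p_0)P\big)+\cL\big(\sin r_0\,(\Psi_--\Psi_+)\big).
\]
Shift invariance and the symmetry of $\phi^\ell$ imply
\[
\cL\big((p_1-p_0)P\big)=0,\qquad\cL\big(s(r_0)(\Psi_--\Psi_+)\big)=0 .
\]
The first term of $\cL(Ag)$ is thus at most $K\Lambda e^{-\beta}\ell^{1/2}$ in modulus, by (\ref{ex}). In the second we may replace $\sin r_0$ by $w(r_0)=\sin r_0-c_0s(r_0)$, for any constant $c_0$. The reflection $p_x\to p_{1-x}$, $r_x\to-r_{-x}$ reverses the sign of $u$, so $\cL(w\Psi_+)=-\cL(w\Psi_-)$. Writing $\Psi=\Psi_-$, we obtain from (\ref{res})
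\begin{equation}\label{main}
T\av{s\sin r}\le K\Lambda\big[(\ell/\tau)^{1/2}+\ell^{-1/2}\big]+2|\cL(w\Psi)| .
\end{equation}

Choose $c_0=\av{r\sin r}/\av{rs}$, with $r\in(-\pi,\pi)$, and define
\[
v(r)=\beta\int_{-\pi}^rw(r')\,e^{\beta[U(r)-U(r')]}\,dr' .
\]
This function is smooth, even and periodic. It satisfies $Tv'-v\sin r=w$ and $\av v=-\beta\av{rw}=0$. For $-\pi\le r\le0$ the exponential is at most one. Hence $v$ is bounded by $K$, and so are $v'$ and $v''$, by the differential equation.

Let $12\le m\le\ell/4$, and put $P^+=\sum_{x\ge1}\phi^m_xp_x$ and $g'=v(r_0)P^+\Psi$. Then
\begin{equation}\label{five}
Ag'=w\Psi+v'\Psi\,t_{0,1}+\frac{v\Psi}m\sum_{x=m}^{2m-1}\sin r_x
+v'\Psi(p_1-p_0)\Big[P^+-\frac{p_1-p_0}2\Big]+vP^+A\Psi ,
\end{equation}
where $w,v,v'$ are evaluated at $r_0$. We bound $\cL$ of every term except $w\Psi$, using $\|\Psi\|+\|A\Psi\|\le K\ell^{-1/2}$.

{\it The left side.} We have $\av{g'J}=0$, because each term of $g'$ is centered in two different bonds. Equations (\ref{l2}), (\ref{res}) and (\ref{orth}) give $|\cL(Ag')|\le K\Lambda(m/\ell)^{1/2}$.

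{\it The last two terms.} The fourth term on the right is odd under $p_0\leftrightarrow p_1$ and has norm at most $K(m/\ell)^{1/2}$. After shifts, the fifth becomes
\[
\frac1\ell\,s'(r_0)(p_1-p_0)\sum_{x=\ell}^{2\ell-1}\theta_x(vP^+).
\]
It has the same symmetry, and it obeys the same norm bound because its summands are orthogonal. By (\ref{ex}), both contribute at most $K\Lambda(m/\ell)^{1/2}$.

{\it The third term.} After shifts it becomes $Y\sin r_0$, with $Y=m^{-1}\sum_{x=m}^{2m-1}\theta_{-x}(v\Psi)$. Since $\av v=\av{v'}=0$, orthogonality of shifts gives $|Y|_*\le K(m\ell)^{-1/2}$. By Lemma 3 it contributes at most $K\Lambda(\tau/m\ell)^{1/2}$.

{\it The second term.} Let $\Theta$ be the mean of $t_{y,z}$ over $-3m\le y<-2m\le z<-m$. Move first the index $0$ to $y$ and then the index $1$ to $z$, one step at a time. This writes $t_{0,1}-\Theta$ as a sum of $O(m)$ functions of norm at most $K$, each odd under a different neighbor exchange. By (\ref{orth}), replacing $t_{0,1}$ by $\Theta$ costs at most $K\Lambda(m/\ell)^{1/2}$.

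We have $\|\Theta\|+\|A\Theta\|\le Km^{-1/2}$, and $\nabla_z\Theta\ne0$ for only three bonds $z$. So $|\Theta\Psi|_*\le K(m\ell)^{-1/2}$. Lemma 3 with $h=v'$ bounds the remaining part by $K\Lambda(\tau/m\ell)^{1/2}$.

Inserting these estimates in (\ref{main}), we find
\[
1\le K\Lambda\Big[\Big(\frac\ell\tau\Big)^{1/2}+\Big(\frac m\ell\Big)^{1/2}+\Big(\frac\tau{m\ell}\Big)^{1/2}\Big].
\]
Take $m=12\lceil\tau^{1/2}\rceil$ and $\ell=48\lceil\tau^{3/4}\rceil$. Then $\Lambda\ge\tau^{1/8}/K$, so $\kappa\ge\gamma\tau^{1/4}/K$. This completes the proof of Theorem 2. \qed

{\it Proof of Theorem 3.} Repeat the last argument at any fixed $T$, with $\sin r$ replaced by $U'(r)$, with $s(r)=r$, and with $\tau=1/\lambda$. The term containing $1-s'$ is now absent. The integral defining $v$ starts at $-\infty$. Since $|w|\le{\rm const}\cdot|U'|$ at infinity, $v$ is bounded and its derivatives grow at most polynomially. With $\tau=1/\lambda$, the bound (\ref{slip}) follows from (\ref{l2}) alone. The other steps use only the product structure of the Gibbs state, the evenness of $U$, and finite moments. \qed

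{\bf Conclusion}: With momentum exchanges at any positive rate, neither the FK chain nor the rotator chain has a temperature at which the Green-Kubo conductivity is infinite. With the same noise, symmetric FPU chains have infinite conductivity at all temperatures. The distinction therefore comes from the potentials. For rotators, Theorem 2 also shows how a cross-over can imitate a transition. At the time scale $1/\lambda=e^{\alpha/T}$ one has $T\log D\to\min(\alpha,2)$, and the saturated conductivity is exponentially large in $1/T$. For this dynamics, the cross-over picture of \cite{yg} and the time scale proposed in \cite{das} are thus confirmed, and no power of $T$ can describe $\kappa$ as $T\to0$.

Several questions remain open. Our upper bounds grow as $1/\gamma$, so they do not settle the deterministic chains simulated in \cite{yg}. They concern the Green-Kubo coefficient, not the current between thermostats. We bound this coefficient uniformly as $\lambda\to0$, but do not prove that it converges. For the FK chain we have not determined its dependence on $T$. For rotators, the Arrhenius exponent of $\kappa$ is located only between $1/2$ and $1$. Fluctuating hydrodynamics for even potentials suggests $\kappa\sim\lambda^{-1/2}$ before the cross-over (see \cite{das}), which would make our upper value $1$ the exact one.

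\end{document}
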